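\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\cN{\mathcal N}
\def\d{\,\mathrm d}
\def\e{\mathrm e}
\def\id{\mathrm{id}}
\def\wt{\widetilde}
\def\hb{\tfrac\beta2}
\def\out{\mathrm{out}}

\title{Colonization of a hard-edge in $\beta$-ensembles:\\ from the first eigenvalue to a macroscopic band}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the eigenvalues in a band that forms at the hard-edge of an $N$-particle $\beta$-ensemble, for every $\beta>0$ and for every population $k$ up to a small multiple of $N$. After a change of coordinate they follow a $k$-particle Laguerre-type ensemble, with error $\mathcal O((k/N)^{1/\nu})$ in total variation, where $\nu$ is the order of vanishing of the effective potential. Their dependence on the main band has exactly this order. The law of the population is found uniformly through the transition. The proofs use a coupled change of variables, and apply also to the birth of a cut at an interior point.
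\end{abstract}

\noindent AMS-MSC2020: 60B20, 82B21

\tableofcontents

\section{Introduction}

Bertola and Lee \cite{BL2} studied a model of positive Hermitean matrices whose effective potential vanishes at the hard-edge, although the limiting spectrum lies away from it. They showed that a perturbation of order $\ln N/N$ brings finitely many eigenvalues to the hard-edge, with the statistics of a finite matrix model. We keep their vocabulary: these eigenvalues are a \emph{colony}, the hard-edge is a \emph{port}, and the analogous interior point is an \emph{outpost}. This paper removes two restrictions from their result. The inverse temperature $\beta$ is arbitrary, and the size of the colony may be anything between zero and a small multiple of $N$.

We consider $N$ particles on $[0,\infty)$ with density proportional to
\begin{equation}\label{gas}
\prod_{i<j}|x_i-x_j|^\beta\prod_i|x_i|^\alpha\e^{-\frac{\beta N}2V(x_i)},\qquad \beta>0,\quad\alpha>-1 .
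\end{equation}
Suppose that the effective potential vanishes like $x^\nu$ at the origin, and put $\gamma=1/\nu$. We reward each particle in a small interval $J$ at the origin with a factor $\e^\tau$, and we allow the polynomial fine-tuning $f$ of \cite{BL2}, with $\deg f<\nu$. The colony is compared with the {\bf microscopic ensemble} $\mathcal M_k$, given by
\begin{equation}\label{micro}
\frac1{k!\,Z^m_k}\prod_{i<j}|\zeta_i-\zeta_j|^\beta\prod_{j=1}^k|\zeta_j|^\alpha\e^{-\frac\beta2V_m(\zeta_j)}\d\zeta_j,\qquad V_m(\zeta)=\zeta^\nu+f(\zeta).
\end{equation}
For $\nu=1$ this is the Laguerre $\beta$-ensemble. The case treated in \cite{BL2} is $\beta=2$ with $\tau$ a fixed multiple of $\ln N$. Here $\tau$ ranges over $[-\varepsilon N,\varepsilon N]$.

The birth of a cut at an outpost was predicted by Eynard \cite{Ey}. For $\beta=2$ and bounded populations it was proved by Claeys \cite{Cl}, Mo \cite{Mo} and Bertola and Lee \cite{BL1}. Bertola, Lee and Mo \cite{BLM} reached populations $\mathcal O(N^{1-t})$, $t>0$, again for $\beta=2$. They tune the perturbation to a prescribed integer population $k$, and obtain the limiting density of the colony from orthogonal polynomial asymptotics with error $(k/N)^\gamma$. For general $\beta$, Fan, Guionnet, Song and Wang \cite{FGSW} proved that an unperturbed quadratic outpost is empty with probability tending to one if $\beta>1$, and occupied if $\beta<1$. They left $\beta=1$ open. At the other end of the transition, the population of a band of fixed positive mass is asymptotically a discrete Gaussian \cite{BDE,Sh1,BG2}.

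Our results add the following.
\begin{itemize}
\item For every $\beta,\nu,f$ and every $k\le s_0N$, a colony of size $k$ is within $C(k/N)^\gamma$ of $\mathcal M_k$ in total variation, in a suitable coordinate. The joint law of the colony and the main band is at distance between $c(k/N)^\gamma$ and $C(k/N)^\gamma$ from the product of its marginals. So they decouple if and only if $k=o(N)$ (Theorem \ref{thmA}).
\item One formula gives the law of the population, with an error tending to zero uniformly in $|\tau|\le\varepsilon N$. The law is carried by two consecutive integers as long as the colony is $o(N)$, and it joins the discrete Gaussian of the two-cut regime (Theorem \ref{thmB}). To our knowledge such uniformity is new even for $\beta=2$.
\item For finite colonies we obtain the eigenvalue statistics of \cite{BL2} for all $\beta$, with explicit constants, including the mixtures at the transitions (Corollaries \ref{cor1} and \ref{cor2}).
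\item All of this holds at an outpost too. In the one-cut analytic setting it settles the case $\beta=1$ of \cite{FGSW}, and gives the number of escaping eigenvalues for $\beta<1$ (Corollary \ref{cor3}).
\end{itemize}

Orthogonal polynomials are not available for general $\beta$. We split according to the population, as in \cite{BDE,Ey,FGSW}, and then change variables. Changes of variables for $\beta$-ensembles are due to Shcherbina \cite{Sh2} and to Bekerman, Figalli and Guionnet \cite{BFG}; Bekerman \cite{Be} treated several cuts of positive mass. The new step is a pair of coupled maps, one for the band and one for the colony, which depend analytically on $(k/N)^\gamma$ down to zero.

As in the body of \cite{BL2}, the main spectrum is assumed to be a single interval. The polynomial $f$ is fixed, so the colonies with several bands constructed in \cite{BLM} are not covered. We do not discuss zeros of orthogonal polynomials.

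\section{General setting}

\subsection{The effective potential}

The particles live on $\Lambda=[0,\infty)$ with $\alpha>-1$ (a port), or on $\Lambda=\R$ with $\alpha=0$ (an outpost). The integral (\ref{micro}) is over $\Lambda^k$, and $Z_0^m=1$. The potential $V$ is continuous, and $\liminf_{|x|\to\infty}V(x)/(2\ln|x|)>1$. We write $\mu(g)=\int g\d\mu$. The equilibrium measure $\mu$ minimizes $\mu(V)-\iint\ln|x-y|\d\mu\d\mu$ among probability measures on $\Lambda$. Put
\[
\Sigma=\iint\ln|x-y|\d\mu\d\mu,\qquad \mathcal E=\mu(V)-\Sigma,\qquad\ell=\mu(V)-2\Sigma .
\]
We make three assumptions.
\begin{itemize}
\item The support of $\mu$ is $[a,b]$ with $a>0$, and $V$ is real-analytic near $[a,b]$ and near $0$.
\item The density of $\mu$ is $\rho(x)=\frac1{2\pi}S(x)\sqrt{(x-a)(b-x)}$, with $S>0$ on $[a,b]$.
\item The effective potential $\varphi(x)=V(x)-2\int\ln|x-y|\d\mu(y)-\ell$ is positive off $[a,b]\cup\{0\}$, and
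\[
\varphi(x)=(x/c_0)^\nu(1+\mathcal O(x)),\qquad x\to0,
\]
for some $c_0>0$ and some integer $\nu\ge1$ (necessarily even at an outpost).
\end{itemize}
The constants in the results are expressed through
\begin{gather}
r_0=\frac{4ab}{b-a},\qquad \d\omega_0(x)=\frac{\sqrt{ab}\,\d x}{\pi x\sqrt{(x-a)(b-x)}}\quad(a<x<b),\nonumber\\
Q=\frac{\Gamma(\beta/2)}{(2\pi)^{\beta/2}}\Big(\hb c_0\,\e^{\omega_0(\ln\rho)}\Big)^{1-\frac\beta2}\bigg(\frac{c_0(\sqrt a+\sqrt b)^2}{4ab}\bigg)^\alpha.\label{Q}
\end{gather}
The measure $\omega_0$ is the image under $x\mapsto1/x$ of the arcsine law of $[1/b,1/a]$. It follows that
\begin{equation}\label{bal}
\omega_0(\ln)=\ln\frac{4ab}{(\sqrt a+\sqrt b)^2},\qquad\int\ln|x-y|\d\omega_0(y)=\ln x+\omega_0(\ln)-\ln r_0\quad\text{on }[a,b].
\end{equation}

\subsection{Local coordinate around the hard-edge}

Let $\chi(z)=c_0z+\mathcal O(z^2)$ be the holomorphic solution of $\varphi(\chi(z))=z^\nu$. Fix $r>0$ so small that $\chi$ is conformal on $|z|<2r$ and maps this disk into $\Re x<a/2$. Set
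\[
J=\chi(\Lambda\cap[-r,r]),\qquad\zeta(x)=N^\gamma\chi^{-1}(x).
\]
Then $N\varphi=\zeta^\nu$ on $J$. The {\bf population} $\cN$ is the number of particles in $J$.

\subsection{Two reference ensembles}

Let $\Lambda_0$ be a closed interval and $W$ a potential that is real-analytic on it. Suppose that its equilibrium measure $\sigma$ on $\Lambda_0$ has support $[d_-,d_+]$, with $d_+$ interior, and that
\begin{equation}\label{reg}
W'(z)-2\int\frac{\d\sigma(y)}{z-y}=S(z)\sqrt{(z-d_-)(z-d_+)} .
\end{equation}
We call the model {\bf regular} in either of two cases. In the \emph{soft} case $d_-$ is interior, and $S$ is analytic and positive on $\Lambda_0$. In the \emph{hard} case $d_-=0$ is the left end of $\Lambda_0$, and $zS(z)$ is analytic and positive on $\Lambda_0$. The $n$-particle ensemble of the model is (\ref{gas}) with $(N,V,\Lambda)$ replaced by $(n,W,\Lambda_0)$. Its partition function, divided by $n!$, is $Z_n(W,\Lambda_0)$. Its counting measure is $L=\sum\delta_{x_i}$.

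Two regular models serve as references.
\begin{itemize}
\item The {\bf band}: $W=V$ on a small compact neighbourhood $I\subset(a/2,\infty)$ of $[a,b]$. We write $Z_n^b=Z_n(V,I)$.
\item The {\bf colony}: $W=u^\nu$ on $\Lambda$. We write $Z_k^c=Z_k(u^\nu,\Lambda)$.
\end{itemize}
The second is regular because $zS(z)$, respectively $S(z)$, is the polynomial part of $\nu z^{\nu-1}(1-d_+/z)^{-1/2}$, respectively of $\nu z^{\nu-2}(1-d_+^2/z^2)^{-1/2}$. These have positive coefficients, and the second is even.

We need four lemmas, which are proved in the appendices. Only the first part of Lemma \ref{lemfree} is quoted.

\begin{lemma}\label{lemconf}
Let $(\Lambda_0,W,\sigma)$ be $(\Lambda,V,\mu)$, or a regular model with $\Lambda_0$ compact or $W$ polynomial. Let $\mathcal U$ be a weak neighbourhood of $\sigma$, and $U$ a neighbourhood in $\Lambda_0$ of the zero set of the effective potential. There are $\varepsilon,c>0$ with the following property. If the one-particle weight is multiplied by $\e^h$, where $h$ is measurable and $|h|\le2\varepsilon n$, then for large $n$
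\[
\P(L/n\notin\mathcal U)\le\e^{-cn^2},\qquad\P(\text{some }x_i\notin U)\le\e^{-cn}.
\]
\end{lemma}

In the next two lemmas the regular model is either compact, and then $I_0=\Lambda_0$, or it is the colony, and then $I_0=I_c:=\Lambda\cap[-R,R]$ with $R\ge1$ large and fixed. Let $\Omega$ be a sufficiently thin convex neighbourhood of $I_0$ in $\mathbb C$, symmetric about $\R$. Let $H(\Omega)$ be the space of bounded holomorphic functions on $\Omega$ that are real on $\R$, with the sup norm. Put $H_0(\Omega)=H(\Omega)$ in the soft case, and $H_0(\Omega)=\{v\in H(\Omega):v(0)=0\}$ in the hard case. Write $v[x,y]=\frac{v(x)-v(y)}{x-y}$, and
\[
\Xi v(z)=W'(z)v(z)-2\int v[z,y]\d\sigma(y).
\]

\begin{lemma}\label{lemXi}
The operator $\Xi:H_0(\Omega)\to H(\Omega)/\R$ is an isomorphism. For $v\in H_0(\Omega)$, with $\rho_\sigma$ the density of $\sigma$,
\begin{gather}
\sigma(W'v)=\iint v[x,y]\d\sigma\d\sigma,\qquad \Xi v(x)=2\int\ln|x-y|\,(v\rho_\sigma)'(y)\d y\quad\text{on }(d_-,d_+),\label{EL}\\
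\mathcal Q(v):=\sigma(W''v^2)+\iint v[x,y]^2\d\sigma\d\sigma=\sigma\big(v\,(\Xi v)'\big)>0\quad\text{if }v\ne0 .\label{hess}
\end{gather}
\end{lemma}

The particles outside $I_0$ are called {\bf outliers}. Define
\[
\xi=\sum_{x_i\in I_0}\delta_{x_i}-n\sigma,\qquad\|\xi\|=\sup_g|\xi(g)|,\qquad D=n\sum_{x_i\notin I_0}|x_i|^\nu ,
\]
where $g$ runs over the holomorphic functions on $\Omega$ with $|g|\le1$.

\begin{lemma}\label{lemfl}
(i) There are $c,C>0$ such that $\E\,\e^{c(\|\xi\|^2+D)}\le C$ for all $n\ge1$.

(ii) As $n\to\infty$, the probability of an outlier tends to zero. The variables $\xi(g)$, $g\in H(\Omega)$, converge jointly in law to Gaussian variables, which are nondegenerate for nonconstant $g$.
\end{lemma}

A kernel holomorphic near the closure of $\Omega\times\Omega$ is a uniform limit of polynomials there, and its double integral against $\xi$ is at most $\|\xi\|^2$ times its sup norm. So such quadratic forms also converge in law, jointly with the linear statistics. The same holds for bilinear forms in two independent ensembles.

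Write $\Delta^2y_k=y_{k+1}-2y_k+y_{k-1}$.

\begin{lemma}\label{lemfree}
(i) {\rm(Borot and Guionnet \cite{BG1}, \cite[Section 1.4]{BG2}.)} There are constants $b_2,b_3$ such that
\begin{gather*}
\ln Z_n^b=-\hb\mathcal En^2+(\hb-1)n\ln n+b_1n+b_2\ln n+b_3+\mathcal O(1/n),\\
b_1=(\hb-1)\big(\mu(\ln\rho)+\ln\hb-1\big)+\hb\ln2\pi-\ln\Gamma(\hb)+\alpha\mu(\ln).
\end{gather*}
(ii) The sequence $\Delta^2\ln Z_k^c$ has a finite limit as $k\to\infty$.
\end{lemma}

Part (i) is their one-cut expansion for the potential $V-\frac{2\alpha}{\beta n}\ln x$ on $I$, divided by $n!$.

\section{Modifying the setting}

\subsection{Perturbation of the potential}

Fix a real polynomial $f(\zeta)=\sum_{j=1}^{\nu-1}f_j\zeta^j$ and a real-analytic function $\theta$ on $J$ with $\theta(0)=0$. From now on $\P$ is the law obtained by multiplying (\ref{gas}) by
\begin{equation}\label{pert}
\prod_{x_i\in J}\exp\Big(\tau+\theta(x_i)-\hb f(\zeta(x_i))\Big).
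\end{equation}
We parametrize $\tau$ by a real number $\varkappa$:
\begin{equation}\label{kappa}
\tau=\gamma\beta(\varkappa-\varkappa_0)\ln N,\qquad\varkappa_0=\frac12-\frac{\alpha+1}\beta+\nu\Big(\frac1\beta-\frac12\Big).
\end{equation}
For $\beta=2$ this reads $\tau=(2\varkappa+\alpha)\gamma\ln N$. With a suitable $\theta$, and up to a constant added to $\tau$, (\ref{pert}) is then the perturbation of \cite{BL2}.

The constants $c,C$ below may depend on $V,\alpha,\beta,f,\theta,r$, but not on $N,k,\tau$. We choose in turn a large $k_0$, a small $s_0$ and a small $\varepsilon$, and then take $N$ large. For $1\le k\le s_0N$ put
\[
n=N-k,\qquad s=k/N,\qquad\delta=s^\gamma,\qquad e_k=\hb k(k-1)+(\alpha+1)k .
\]
From now on $\sigma$ is the equilibrium measure of the colony. Let $W_t(u)=u^\nu+\sum_{j=1}^{\nu-1}t_ju^j$. For $k\ge k_0$ we take $t_j=f_jk^{j\gamma-1}$ and $f^*=0$. For $k<k_0$ we take $t=0$ and $f^*=f$. In both cases $t$ is small and
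\begin{equation}\label{Vm}
V_m(k^\gamma u)=kW_t(u)+f^*(k^\gamma u).
\end{equation}

\subsection{Coordinates for the band and the colony}

Let $\Omega_b$ and $\Omega_c$ be thin neighbourhoods of $I$ and $I_c$. In this subsection $\delta$ and $t$ are free parameters, and $s=\delta^\nu$. We look for maps
\[
A=\id+sw,\quad w\in H(\Omega_b),\qquad B=\id+v,\quad v\in H_0(\Omega_c),\qquad Y=\chi(\delta B).
\]
The map $A$ will carry the band and $Y$ the colony. Define
\begin{align*}
\mathcal K(u,u')&=\ln\big(Y[u,u']/\delta\big)=\ln B[u,u']+\ln\chi[\delta B(u),\delta B(u')],\\
h(y)&=\frac2s\int\big(\ln(x-y)-(1-s)\ln(A(x)-y)\big)\d\mu(x).
\end{align*}
The function $h$ is analytic in $(w,s,y)$, including at $s=0$. By the definition of $\varphi$,
\begin{equation}\label{field}
V(Y)-2(1-s)\int\ln(A(x)-Y)\d\mu(x)=\ell+sB^\nu+s\,h(Y).
\end{equation}

\begin{proposition}\label{propIFT}
There are $w,v$, depending analytically on $(\delta,t)$ near $(0,0)$, for which the two functions
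\begin{gather}
\frac1s\Big(V\circ A-(1-s)V-2(1-s)\int\ln A[\cdot,x']\d\mu(x')\Big)-2\int\ln(A-Y(u))\d\sigma(u),\label{E1}\\
\mathcal R:=W_t\circ B-W_0-2\int\mathcal K(\cdot,u')\d\sigma(u')+h\circ Y\label{E2}
\end{gather}
are constant on $\Omega_b$ and $\Omega_c$ respectively. At $\delta=0$ we have $w=w_0:=\Xi_b^{-1}(2\ln x-V)$ and $v=\mathcal O(|t|)$, where $\Xi_b$ is the operator of the band.
\end{proposition}

\begin{proof}
By the maximum principle, $|g[z,y]|\le C\|g\|$ for $z$ in the domain of $g$ and $y$ in a fixed compact subset of it. So no derivative is lost, and (\ref{E1}), (\ref{E2}) define an analytic map of $(w,v,\delta,t)$ into $H(\Omega_b)/\R\times H(\Omega_c)/\R$. The division by $s$ is harmless, because the bracket vanishes at $s=0$. At $\delta=0$ the map is
\[
\Big(\Xi_bw+V-2\ln x,\ \ W_t\circ B-W_0-2\int\ln B[\cdot,u']\d\sigma(u')\Big).
\]
This vanishes at $(w,v,t)=(w_0,0,0)$. Its differential in $(w,v)$ there is the direct sum of the two operators $\Xi$, which is invertible by Lemma \ref{lemXi}. The implicit function theorem applies.
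\end{proof}

We extend $B$ from $I_c$ to $\Lambda$ as $\id+\eta v$. Here $\eta$ is a fixed smooth cutoff, equal to $1$ on $I_c$ and compactly supported in $\Omega_c\cap\R$. The extension, still called $B$, is a diffeomorphism of $\Lambda$. Hence $Y$ maps $\Lambda_\delta=\Lambda\cap[-r/\delta,r/\delta]$ onto $J$. The functions $\mathcal K$ and $\mathcal R$ and the identity (\ref{field}) extend to $\Lambda_\delta$, but $\mathcal R$ is now known to be constant only on $I_c$. We write $B_0$ for $B$ at $\delta=0$.

Let $G_k$ be the event that $k$ particles lie in $J$ and the others in $A(I)$, with $A=\id$ for $k=0$. These events are disjoint and do not depend on $\tau$. For small $s_0$, all the intervals $A(I)$ contain a fixed neighbourhood of $[a,b]$. The exponent in (\ref{pert}) is at most $|\tau|+CN^{1-\gamma}$ in absolute value. So Lemma \ref{lemconf} gives $\varepsilon>0$ such that
\begin{equation}\label{good}
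\P\Big(\bigcup_{k\le s_0N/2}G_k\Big)\ge1-\e^{-cN}\qquad\text{for }|\tau|\le\varepsilon N .
\end{equation}

\subsection{The transformed density}

On $G_k$ write the particles as $A(x_i)$ and $Y(u_j)$, with $x\in I^n$ and $u\in\Lambda_\delta^k$. Note that $\zeta(Y(u))=k^\gamma B(u)$. Let $L_b,L_c$ be the counting measures of $x$ and $u$. Divide the unnormalized density in these variables by the product of the unnormalized densities of the two reference ensembles. The quotient is exactly $\e^{\tau k}\delta^{e_k}\e^U$, where
\begin{align*}
U={}&\hb\iint\ln A[x,x']\d L_b\d L_b+\hb\iint\mathcal K\d L_c\d L_c+\beta\iint\ln(A(x)-Y(u))\d L_b\d L_c\\
&-\hb L_b(NV\circ A-nV)-\hb L_c\big(NV\circ Y+f(k^\gamma B)-kW_0\big)+L_b(q_b)+L_c(q_c),\\
q_b={}&(1-\hb)\ln A'+\alpha\ln\frac Ax,\qquad q_c=(1-\hb)\ln\frac{Y'}\delta+\alpha\ln\frac Y{\delta u}+\theta\circ Y .
\end{align*}
The terms with $1-\frac\beta2$ come from the Jacobian and from the diagonals of the double integrals.

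Now put $L_b=n\mu+\xi_b$ and $L_c=k\sigma+\wt\xi$. Here $\wt\xi=\xi_c+L_\out$, where $\xi_c$ is as in Lemma \ref{lemfl} and $L_\out$ counts the outliers. Both $\xi_b$ and $\wt\xi$ have mass zero. Apart from $q_b$, the coefficient of $\xi_b$ in $U$ is $-\frac{\beta k}2$ times (\ref{E1}), so it contributes nothing. Apart from $q_c$ and $f^*$, the coefficient of $\wt\xi$ is $-\frac\beta2(N\ell+k\mathcal R)$, by (\ref{Vm}) and (\ref{field}). Therefore $U=\overline U+T$. The number $\overline U$ is the value of $U$ at $L_b=n\mu$, $L_c=k\sigma$, with $f-f^*$ in place of $f$, and
\begin{align}
T={}&\hb\iint\ln A[x,x']\d\xi_b\d\xi_b+\hb\iint\mathcal K\d\wt\xi\d\wt\xi+\beta\iint\ln\Big(1-\frac{Y(u)}{A(x)}\Big)\d\xi_b\d\wt\xi\nonumber\\
&+\xi_b(q_b)+\wt\xi(q_c)-\hb kL_\out\big(\mathcal R-\mathcal R(0)\big)-\hb L_c\big(f^*(k^\gamma B)\big).\label{T}
\end{align}
We set $\e^T=0$ when $u\notin\Lambda_\delta^k$. Let $\E$ denote expectation for the two independent reference ensembles. Then $\P(G_k)$ is proportional to
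\begin{equation}\label{pk}
p_k=\e^{\tau k}\delta^{e_k}Z_n^bZ_k^c\,\e^{\overline U}\,\E\,\e^T,\qquad p_0=Z_N^b .
\end{equation}

Let $T^0$ be obtained by setting $\delta=0$ in the functions appearing in (\ref{T}). It depends only on $u$, and is defined on all of $\Lambda^k$. The same computation, with the substitution $\zeta_j=k^\gamma B_0(u_j)$ in (\ref{micro}), shows that $\mathcal M_k$ becomes the colony reference ensemble weighted by $\e^{T^0}$. It also gives
\begin{equation}\label{Zm}
Z_k^m=k^{\gamma e_k}Z_k^c\,\e^{-\frac\beta2k^2F_c(t)+kH_c(t)}\,\E\,\e^{T^0},
\end{equation}
where
\[
F_c=\sigma(W_t\circ B_0-W_0)-\iint\ln B_0[u,u']\d\sigma\d\sigma,\qquad H_c=\sigma\Big((1-\hb)\ln B_0'+\alpha\ln\frac{B_0}u\Big).
\]

\subsection{Error analysis}

Take the norms of $\xi_b,\xi_c$ on neighbourhoods $\Omega_b',\Omega_c'$ relatively compact in $\Omega_b,\Omega_c$, and put
\[
\Theta=1+\|\xi_b\|^2+\|\xi_c\|^2+D,\qquad D=kL_\out(|u|^\nu).
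\]
By Lemma \ref{lemfl} there is $c_1>0$ with $\E\,\e^{c_1\Theta}\le C$, uniformly in $n$ and $k$.

\begin{proposition}\label{properr}
We have $|T^0|\le c_1\Theta/8+C$, and $|T^0|\le C|t|\Theta$ for $k\ge k_0$. On $\Lambda_\delta^k$,
\begin{equation}\label{T1}
|T-T^0|\le C\min\big(\delta^{1/2}\Theta,\ \delta\Theta^{3/2}\big).
\end{equation}
Consequently $c\le\E\,\e^{T^0}\le C$ and $\E|\e^T-\e^{T^0}|\le C\delta$.
\end{proposition}

\begin{proof}
Consider each kernel and test function in (\ref{T}), and subtract its value at $\delta=0$. By Proposition \ref{propIFT} the difference is $\mathcal O(\delta)$ on $\Omega_b'$, $\Omega_c'$ and their products. When $u$ or $u'$ is any point of $\Lambda_\delta$, it is $\mathcal O(\delta(1+|u|+|u'|))$. Indeed $B-B_0$ is $\mathcal O(\delta)$ in $C^1$ and has fixed compact support, while $\ln\chi[\cdot,\cdot]$, $\theta$ and $h$ are Lipschitz. For the mixed kernel this bound is uniform in $x\in\Omega_b'$.

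Split $\wt\xi=\xi_c+L_\out$ and put $M=L_\out(|u|)$. The integrals against $\xi_b$ and $\xi_c$ alone contribute $\mathcal O(\delta\Theta)$ to $T-T^0$. The outliers in the mixed term contribute $\mathcal O(\delta\|\xi_b\|M)$. Since $\xi_c$ has total variation at most $2k$, all other terms with an outlier contribute $\mathcal O(\delta kM)=\mathcal O(\delta D)$. The term with $f^*$ contributes $\mathcal O(\delta)$, because it is present only for $k<k_0$.

Now $M\le D/k$, and $M\le kr/\delta$ on $\Lambda_\delta^k$. Hence $M\le\min(D,(rD/\delta)^{1/2})$, which gives (\ref{T1}).

For $k\ge k_0$ the same argument gives $|T^0|\le C|t|\Theta$, using $B_0-\id=\mathcal O(|t|)$ and $|W_t-W_0|\le C|t|(1+|u|^\nu)$. We choose $k_0$ so that $C|t|\le c_1/8$. For $k<k_0$ we have $T^0=-\frac\beta2L_c(f(k^\gamma u))$, and $\deg f<\nu$ gives $|T^0|\le c_1\Theta/8+C$.

The bounds on $\E\,\e^{T^0}$ follow, the lower one by Jensen's inequality. For small $s_0$, (\ref{T1}) gives $|\e^T-\e^{T^0}|\le C\delta\Theta^{3/2}\e^{c_1\Theta/4}$ on $\Lambda_\delta^k$. Off that set $\Theta\ge r/\delta$, so the same bound holds there.
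\end{proof}

\subsection{The weight of a colony}

Put
\[
\mathcal G=(1-s)\mu(V\circ A)-(1-s)^2\iint\ln|A(x)-A(x')|\d\mu\d\mu+s\ell .
\]
By the first identity in (\ref{EL}) and the definition of $\ell$, expansion at fixed $w$ gives
\begin{equation}\label{Gexp}
\mathcal G=\mathcal E+s^2\Big(\tfrac12\mathcal Q(w)+\mu(V'w)-\Sigma\Big)+\mathcal O(s^3).
\end{equation}
Inserting (\ref{field}) in $\overline U$, we find
\begin{equation}\label{Ubar}
\overline U-\hb\mathcal En^2=-\hb\mathcal EN^2-\hb k^2F(\delta,t)+kH(\delta,t),
\end{equation}
where
\[
F=\frac{\mathcal G-\mathcal E}{s^2}+\sigma(h\circ Y+W_t\circ B-W_0)-\iint\mathcal K\d\sigma\d\sigma,\qquad H=\frac{1-s}s\,\mu(q_b)+\sigma(q_c).
\]
Both functions are analytic near $(0,0)$, and do not involve $N$. Define
\begin{gather}
\mathsf F=F-F_c,\qquad\mathsf H=H-H_c-b_1+(\hb-1)\frac{1-s}s\ln(1-s),\nonumber\\
\pi_k=Z_k^m\,N^{-\frac{\gamma\beta}2(k-\varkappa)^2}\exp\Big(-\hb k^2\,\mathsf F(\delta,t)+k\,\mathsf H(\delta,t)\Big).\label{pi}
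\end{gather}
Combining (\ref{kappa}), (\ref{pk}), (\ref{Zm}), (\ref{Ubar}) and Lemma \ref{lemfree}(i), we obtain
\begin{equation}\label{ratio}
\frac{p_k}{p_0}=\frac{\pi_k}{\pi_0}\,(1-s)^{b_2}\,\frac{\E\,\e^T}{\E\,\e^{T^0}}\,\big(1+\mathcal O(1/N)\big)=\frac{\pi_k}{\pi_0}\big(1+\mathcal O(\delta)\big).
\end{equation}

\begin{proposition}\label{propconst}
$\mathsf F(0,t)=\ln(r_0/c_0)$ and $\mathsf H(0,t)=\ln Q$.
\end{proposition}

\begin{proof}
By (\ref{EL}) and (\ref{bal}), the signed measures $(w_0\rho)'\d x$ and $\omega_0-\mu$ have the same logarithmic potential on $[a,b]$, up to a constant. Both have mass zero and finite energy, so they coincide. Integration by parts gives
\[
\mu(w_0g')=(\mu-\omega_0)(g),\qquad\mu(w_0')=(\omega_0-\mu)(\ln\rho).
\]
At $\delta=0$ we have $h\circ Y=2\mu(\ln)-2\mu(w_0/x)$. Also $\mathcal Q(w_0)=-\mu(w_0(V-2\ln)')$ by (\ref{hess}). So (\ref{Gexp}) gives
\[
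\mathsf F(0,t)+\ln c_0=\tfrac12(\mu-\omega_0)(V-2\ln)-\Sigma+2\mu(\ln).
\]
Here $\mu(V)=\ell+2\Sigma$, and $\omega_0(V)=\ell+2(\mu(\ln)+\omega_0(\ln)-\ln r_0)$ by (\ref{bal}). The right side is therefore $\ln r_0$. In the same way
\[
H(0,t)-H_c(t)=(1-\hb)(\omega_0-\mu)(\ln\rho)+\alpha(\mu-\omega_0)(\ln)+(1-\hb+\alpha)\ln c_0 .
\]
Subtracting $b_1+\frac\beta2-1$ gives the logarithm of (\ref{Q}).
\end{proof}

\begin{proposition}\label{propconc}
For $1\le k\le s_0N-1$,
\begin{equation}\label{conc}
-\Delta^2\ln p_k=\beta\gamma\ln(N/k)+\mathcal O(1).
\end{equation}
There is a function $\mathfrak m(s)$, such that $\mathfrak m(s)-\gamma\ln(1/s)$ is analytic in $s^\gamma$ near $0$, with the following property. As $k\to\infty$, uniformly in $N$,
\begin{equation}\label{conc2}
-\Delta^2\ln p_k=\beta\,\mathfrak m(k/N)+o(1),\qquad\frac{p_{k+1}}{p_k}=\frac{\pi_{k+1}}{\pi_k}(1+o(1)).
\end{equation}
\end{proposition}

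\begin{proof}
For $k\le k_0$, (\ref{conc}) follows from (\ref{pi}) and (\ref{ratio}). For $k>k_0$ we take second differences of the logarithms of the factors in (\ref{pk}), using (\ref{Ubar}).

The term $e_k\ln\delta$ gives $\beta\gamma\ln s+\frac32\beta\gamma+\mathcal O(1/k)$. The term $\ln Z_k^c$ gives a convergent sequence, and $\ln Z_n^b+\frac\beta2\mathcal En^2$ gives $\mathcal O(1/N)$, by Lemma \ref{lemfree}. On functions of $(\delta,t)$ the operator $k\partial_k$ acts as
\[
\mathcal D=\gamma\delta\partial_\delta+\sum_j(j\gamma-1)t_j\partial_{t_j}.
\]
So $k^2F$ gives $(\mathcal D+1)(\mathcal D+2)F(\delta,0)+\mathcal O(|t|+1/k)$, and $kH$ gives $\mathcal O(1/k)$. Finally $\ln\E\,\e^T$ is bounded. This proves (\ref{conc}).

For (\ref{conc2}) it remains to show that $\E\,\e^{T^0}\to1$, and that the values of $\E\,\e^T$ at $k$ and $k+1$ have ratio tending to $1$. The first claim follows from $|T^0|\le C|t|\Theta$, since $t\to0$. For the second, pass to a subsequence along which $\delta\to\delta_*$. With probability tending to one there are no outliers. For both $k$ and $k+1$ the kernels in (\ref{T}) converge uniformly to those at $(\delta_*,0)$. By Lemma \ref{lemfl}(ii) and the comment after it, the two variables $T$ have the same limit in law. By Proposition \ref{properr} the variables $\e^T$ are uniformly integrable, and their means are bounded below.
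\end{proof}

We take $s_0$ so small that $\Delta^2\ln p_k\le-1$ throughout.

\section{Population and statistics at the hard-edge}

\subsection{Colonies of any size}

Recall from (\ref{good}) that, up to probability $\e^{-cN}$, the event $G_k$ is the event $\{\cN=k\}$. Distances between laws are in total variation.

\begin{theorem}\label{thmA}
Let $\beta>0$, let $N$ be large, and let $1\le k\le s_0N$. Condition on $G_k$, and let $y_1,\dots,y_k$ be the particles in $J$.
\begin{itemize}
\item[(a)] There is a deterministic diffeomorphism $\psi$ of $\Lambda$, equal to the identity for $|\zeta|\ge Ck^\gamma$ and with $|\psi'-1|\le C(k/N)^\gamma$, such that the law of $\{\psi(\zeta(y_j))\}$ is within $C(k/N)^\gamma$ of $\mathcal M_k$.
\item[(b)] The distance between the joint law of the colony and the other particles, and the product of their two laws, lies between $c(k/N)^\gamma$ and $C(k/N)^\gamma$.
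\end{itemize}
\end{theorem}

\begin{proof}
Let $\P_0$ be the reference law weighted by $\e^{T^0}$. Under $\P_0$ the vectors $x$ and $u$ are independent, and $\{k^\gamma B_0(u_j)\}$ has law $\mathcal M_k$. By Proposition \ref{properr} the conditional law of $(x,u)$ is within $C\delta$ of $\P_0$. This gives the upper bound in (b). It also gives (a), with
\[
\psi(\zeta)=k^\gamma(B_0\circ B^{-1})(k^{-\gamma}\zeta).
\]

For the lower bound put $X=\xi_b(1/x)$ and $X'=\wt\xi(B_0)$. We have
\[
\ln\big(1-Y(u)/A(x)\big)=-c_0\delta B_0(u)/x+\mathcal O\big(\delta^2(1+|u|^2)\big).
\]
Hence, on $\Lambda_\delta^k$,
\[
T-T^0=(\text{function of }x)+(\text{function of }u)-\beta c_0\delta\,XX'+\mathcal O(\delta^2\Theta^3).
\]
By (\ref{T1}), the density of the conditional law with respect to $\P_0$ is $1+(T-T^0)-\E_0(T-T^0)$, up to $\mathcal O(\delta^2)$ in $L^1$. The complement of $\Lambda_\delta^k$, on which $\Theta\ge r/\delta$, contributes only to this error.

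Consider the signs of $X-\E_0X$ and $X'-\E_0X'$. They are bounded functions of the band and of the colony respectively. The two additive terms above do not contribute to their covariance at first order. So their conditional covariance is
\[
-\beta c_0\,\delta\ \E_0|X-\E_0X|\ \E_0|X'-\E_0X'|+\mathcal O(\delta^2).
\]
By Lemma \ref{lemfl}(ii), $X$ has a nondegenerate limit as $n\to\infty$. So does $X'$ as $k\to\infty$, because then $t\to0$. For each fixed $k$, the $\P_0$-law of $X'$ has a density and does not depend on $N$. Both expectations are therefore bounded below. For small $s_0$ the covariance is at least $c\delta$ in absolute value, which proves (b).
\end{proof}

Part (a) transfers the local statistics of $\mathcal M_k$ to every colony with $k=o(N)$. For example, if $\nu=1$ and $1\ll k\ll N$, the smallest numbers $k\zeta(y_j)$ have the hard-edge limit found for the Laguerre $\beta$-ensemble by Ram\'irez and Rider \cite{RR}.

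\begin{theorem}\label{thmB}
Let $\beta>0$, let $N$ be large, and let $|\tau|\le\varepsilon N$. Let $\Pi$ be the probability law on $0\le k\le s_0N$ proportional to the weights (\ref{pi}), and let $K$ maximize $\P(G_k)$.
\begin{itemize}
\item[(a)] The distance between the law of $\cN$ and $\Pi$ is at most $C((K+1)/N)^\gamma$. Moreover it tends to zero as $N\to\infty$, uniformly in $|\tau|\le\varepsilon N$.
\item[(b)] With probability at least $1-C((K+1)/N)^{\beta\gamma/2}$, the population equals $K$ or one specified neighbour of $K$.
\item[(c)] If $K\to\infty$, at any rate, the distance between the law of $\cN$ and the law on $\mathbb Z$ proportional to
\[
\exp\Big(-\hb\,\mathfrak m(K/N)(k-x_N)^2\Big),\qquad x_N=K+\frac12+\frac{\ln(\pi_{K+1}/\pi_K)}{\beta\,\mathfrak m(K/N)},
\]
tends to zero.
\item[(d)] If $K\ge1$, then $\tau=\beta\gamma K\ln(N/K)+\mathcal O(K+\ln N)$. For $\tau=\varepsilon N$ we have $K\ge cN$.
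\end{itemize}
\end{theorem}

\begin{proof}
By (\ref{good}), $K\le s_0N/2$. Since $\Delta^2\ln p_k\le-1$,
\begin{equation}\label{tail}
p_{K\pm j}\le p_K\,\e^{-j(j-1)/2}.
\end{equation}
Together with (\ref{good}) and (\ref{ratio}) this gives the bound in (a). It tends to zero along any sequence with $K$ bounded. If $K\to\infty$, then $p_{K+j}/p_K=(\pi_{K+j}/\pi_K)(1+o(1))$ for each fixed $j$, by (\ref{conc2}). The tails of both laws are controlled by (\ref{tail}) and (\ref{ratio}). This proves the uniform convergence.

For (b), suppose that $K+1$ is the more probable neighbour; the other case is symmetric. By (\ref{conc}),
\[
p_{K-1}^2\le p_{K-1}p_{K+1}\le Cp_K^2(K/N)^{\beta\gamma},\qquad p_{K+2}\le Cp_K((K+1)/N)^{\beta\gamma},
\]
where the first inequality is needed only if $K\ge1$. The remaining weights decay geometrically, by concavity.

For (c), note that $\mathfrak m((K+j)/N)=\mathfrak m(K/N)+o(1)$ for fixed $j$. By (\ref{conc2}), the ratio $p_{K+j}/p_K$ then agrees with the corresponding Gaussian ratio up to a factor $1+o(1)$. Both laws have tails as in (\ref{tail}), up to constants in the exponent.

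For (d), we have $\ln(p_1/p_0)=\tau+\mathcal O(\ln N)$. Summing (\ref{conc}) gives
\[
\ln(p_{k+1}/p_k)=\tau-\beta\gamma k\ln(N/k)+\mathcal O(k+\ln N).
\]
This quantity changes sign between $K-1$ and $K$, in a step of size $\mathcal O(\ln N)$. For $\tau=\varepsilon N$ it is positive for all $k\le cN$.
\end{proof}

We now fix $\varkappa$, which is the regime of \cite{BL2}. For fixed $k$, Proposition \ref{propconst} gives $\pi_k=\widehat\pi_k(1+\mathcal O(N^{-\gamma}))$, where
\begin{equation}\label{pihat}
\widehat\pi_k=Z_k^m\,Q^k\,(c_0/r_0)^{\beta k^2/2}\,N^{-\frac{\gamma\beta}2(k-\varkappa)^2}.
\end{equation}
For fixed $k$ the map $\psi$ changes the density of $\mathcal M_k$ by a factor $1+\mathcal O(N^{-\gamma})$, so it may be dropped. By concavity, the populations above a large fixed $k_1$ have total probability $\mathcal O(N^{-\gamma})$. Thus \emph{the point process $\{\zeta(x_i):x_i\in J\}$ is within $\mathcal O(N^{-\gamma})$ of the mixture of $\mathcal M_0,\dots,\mathcal M_{k_1}$ with weights proportional to (\ref{pihat})}. Adding a constant $\tau_0$ to $\tau$ multiplies $Q$ by $\e^{\tau_0}$. The corollaries below are read off from this statement.

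\subsection{Case $|\varkappa-K|<\frac12$}

\begin{corollary}\label{cor1}
If $\varkappa<\frac12$, then $J$ is empty with probability tending to one. If $K\ge1$ is an integer and $|\varkappa-K|<\frac12$, the distance between the rescaled colony and $\mathcal M_K$ is
\[
\mathcal O\big(N^{-\gamma}+N^{-\gamma\beta(\frac12-|\varkappa-K|)}\big).
\]
\end{corollary}

For $\beta=2$ this is $\mathcal O(N^{2\gamma|\varkappa-K|-\gamma})$, the order of the error in the kernel of \cite{BL2}.

\subsection{Case $|\varkappa-K|=\frac12$}

\begin{corollary}\label{cor2}
If $\varkappa=K+\frac12$ with $K\ge0$ an integer, the rescaled colony converges in total variation to
\[
\frac{\mathcal M_K+\lambda_K\mathcal M_{K+1}}{1+\lambda_K},\qquad\lambda_K=\frac{Z^m_{K+1}}{Z^m_K}\,Q\,\Big(\frac{c_0}{r_0}\Big)^{\beta(K+\frac12)} .
\]
\end{corollary}

We conclude with the unperturbed quadratic outpost: $\Lambda=\R$, $\nu=2$, and $\tau,f,\theta$ all zero. Then $\varkappa=\varkappa_0=\frac1\beta-\frac12$ and $c_0^2=2/\varphi''(0)$. For $\beta=1$ we have $Z_1^m=\sqrt{2\pi}$.

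\begin{corollary}\label{cor3}
At an unperturbed quadratic outpost, if $1/\beta$ is not an integer, then $\P(\cN=\lfloor1/\beta\rfloor)\to1$. If $1/\beta=K+1$ is an integer, the population is $K$ or $K+1$, with limiting odds $1:\lambda_K$. In particular, for $\beta=1$,
\[
\P(\cN\ge1)\longrightarrow\frac{\lambda_0}{1+\lambda_0},\qquad\lambda_0=\bigg(\frac{\pi\,\e^{\omega_0(\ln\rho)}}{r_0\,\varphi''(0)}\bigg)^{1/2}.
\]
\end{corollary}

\appendix

\section{Confinement}\label{appA}

We prove Lemma \ref{lemconf}. For $h=0$ the first bound follows from the large deviation principle at speed $n^2$ \cite[Theorem 2.6.1]{AGZ}, \cite[Theorem 1.1]{BG2}, whose rate function vanishes only at $\sigma$. The factor $\prod|x_i|^\alpha$ does not affect that proof: the upper bound uses only the integrability of the one-particle weight, and the lower bound only $\sigma(|\ln|x||)<\infty$. The factor $\e^h$ changes probabilities by at most $\e^{4\varepsilon n^2}$.

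For the second bound put $g(x,y)=\ln\frac{|x-y|}{(1+|x|)(1+|y|)}\le0$. Given $x_2,\dots,x_n$, with empirical measure $\sigma'$, the density of $x_1$ is proportional to
\begin{equation}\label{cond}
|x|^\alpha\e^{h(x)+\beta n\Psi(x)},\qquad\Psi(x)=\Big(1-\frac1n\Big)\Big(\int g(x,y)\d\sigma'(y)+\ln(1+|x|)\Big)-\frac{W(x)}2 .
\end{equation}
For $\sigma'=\sigma$ and $n=\infty$, $\Psi$ is a constant $\Psi_*$ minus half the effective potential.

There is $c>0$ such that $\Psi\le\Psi_*-2c-c\ln(1+|x|)$ off $U$, whenever $n$ is large and $\sigma'$ is weakly close to $\sigma$. For large $|x|$ this follows from $g\le0$ and the growth of $W$. On compact sets it follows by bounding $g$ above by $\max(g,-M)$, with $M$ large, and using Dini's theorem.

The function $y\mapsto\int g(x,y)\d\sigma(x)$ is bounded and continuous. So we may also assume $\sigma(\Psi)\ge\Psi_*-c$. By Jensen's inequality with respect to $\sigma$, the integral of (\ref{cond}) is at least $C^{-1}\e^{\beta n(\Psi_*-c)-2\varepsilon n}$. The conditional probability of $x_1\notin U$ is then at most $C\e^{-(\beta c-4\varepsilon)n}$. A union bound and the first estimate finish the proof.

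\section{Fluctuations of the reference ensembles}

\subsection*{Proof of Lemma \ref{lemXi}}
The inversion is classical. Let $\omega$ be the arcsine law on $[d_-,d_+]$, and $P(z)=\sqrt{(z-d_-)(z-d_+)}$. For $g\in H(\Omega)$ set
\[
v(z)=\frac1{S(z)}\int g[z,y]\d\omega(y).
\]
Then $v\in H_0(\Omega)$ and $\|v\|\le C\|g\|$. By (\ref{reg}) and $\int\d\omega(y)/(z-y)=1/P(z)$,
\[
\Xi v-g=2\int\frac{v(y)\d\sigma(y)}{z-y}-P(z)\int\frac{g(y)\d\omega(y)}{z-y}.
\]
The left side is holomorphic near the support. The right side is holomorphic off it and bounded at infinity. So both are constant. Conversely, if $\Xi v$ is constant, then $Sv=\big(\Xi v-2\int v\d\sigma/(z-y)\big)/P$ is entire and vanishes at infinity. So $v=0$.

On the support, $W'(x)=2\,\mathrm{p.v.}\!\int\d\sigma(y)/(x-y)$. Since $v\rho_\sigma$ vanishes at both ends, symmetrization and integration by parts give (\ref{EL}). Next, symmetrization gives
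\[
2\iint v(x)\,\partial_xv[x,y]\d\sigma\d\sigma=\iint\big((vv')[x,y]-v[x,y]^2\big)\d\sigma\d\sigma .
\]
With the first identity in (\ref{EL}), applied to $vv'$, this is the equality in (\ref{hess}). By the second identity, $\sigma(v(\Xi v)')$ is twice the logarithmic energy of the mass-zero measure $(v\rho_\sigma)'\d x$. It is therefore positive.

\subsection*{Proof of Lemma \ref{lemfl}}
The limit in (ii) is Johansson's central limit theorem \cite{Jo}, and the substitution below is that of Bekerman, Lebl\'e and Serfaty \cite{BLS}. We give the argument because we need the Gaussian moment in (i), and the weight $x^\alpha$ at a hard edge.

\emph{Outliers.} These occur only for the colony. Use (\ref{cond}) with $h=0$. Since $\int_0^1g(x,y)\d x\ge-C$, Jensen's inequality bounds the conditional density of $x_1$ by $\e^{Cn}(1+|x|)^{\beta n}|x|^\alpha\e^{-\beta n|x|^\nu/2}$, whatever the other particles are. For $|x|>R$ and $R$ large, this is at most $\e^{-\beta n|x|^\nu/4}$. So the probability of an outlier tends to zero. Expanding the product over the particles and conditioning successively, we get
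\[
\E\,\e^{\beta D/8}\le\Big(1+\int_{|x|>R}\e^{-\beta n|x|^\nu/8}\d x\Big)^n\le C .
\]
The number $m$ of outliers satisfies $m\le D/n$.

\emph{One test function.} Let $\Omega'\Subset\Omega$ be a thinner neighbourhood of $I_0$. Take $g\in H(\Omega')$ with $\|g\|\le cn$, and let $v=\Xi^{-1}g$. Extend $v$ from $I_0$ by a fixed cutoff, and substitute $x_i\mapsto x_i+v(x_i)/n$. The logarithm of the quotient of the new density, including the Jacobian, by the old one is
\[
\mathcal L=\beta\sum_{i<j}\ln\Big(1+\frac{v[x_i,x_j]}n\Big)+\sum_i\Big[\ln\Big(1+\frac{v'}n\Big)+\alpha\ln\Big(1+\frac v{nx}\Big)-\frac{\beta n}2\Big(W\big(x+\tfrac vn\big)-W\Big)\Big]_{x=x_i}.
\]
The mean $\E\,\e^{\mathcal L}$ is the quotient of the partition functions on the image of $\Lambda_0$ and on $\Lambda_0$. The image lies in a fixed interval on which the model is still regular. By Lemma \ref{lemconf} the quotient is bounded, and it tends to $1$ for fixed $g$. Taylor's formula and the first identity in (\ref{EL}) give
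\[
\mathcal L=-\hb X(g)+\mathcal O\big((1+m)\|g\|+\|g\|^2\big),\qquad X(g):=\xi(g)-\frac1n\iint v[x,y]\d\xi\d\xi .
\]
Since $m\|g\|\le cD$, the Cauchy--Schwarz inequality yields $\E\,\e^{-\beta X(g)/4}\le C\e^{C\|g\|^2}$. For $\|g\|>cn$ the same bound follows from $|X(g)|\le Cn\|g\|$. As $X$ is linear in $g$, we conclude that $\E\,\e^{c|X(g)|^2}\le C$ for $\|g\|\le1$. This extends to complex $g$ by linearity.

\emph{All test functions.} Let $X^*$ be the supremum of $|X(g)|$ over holomorphic $g$ with $|g|\le1$ on $\Omega$. By Cauchy's formula on a contour between $\Omega'$ and $\partial\Omega$,
\[
X^*\le C\oint\Big|X\Big(\frac1{z-\cdot}\Big)\Big|\,|\mathrm dz| .
\]
Jensen's inequality then gives $\E\,\e^{c(X^*)^2}\le C$.

For such $g$, the function $y\mapsto v[z,y]$ is bounded and Lipschitz on $I_0$, uniformly in $z\in\Omega$. Hence $z\mapsto\int v[z,y]\d\xi(y)$ is bounded on $\Omega$ by $C\|\xi\|_{BL}$, where $\|\cdot\|_{BL}$ is the norm dual to bounded Lipschitz functions. It follows that
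\[
\|\xi\|\le X^*+\frac Cn\|\xi\|_{BL}\|\xi\| .
\]
By Lemma \ref{lemconf} we have $\|\xi\|\le2X^*$ outside an event of probability $C\e^{-cn^2}$. On that event we use $\|\xi\|\le2n$. This proves (i).

\emph{The limit.} For fixed $g$, expansion to second order and part (i) give
\[
\mathcal L+\hb\xi(g)\longrightarrow(1-\hb)\sigma(v')+\alpha\sigma(v/x)-\tfrac\beta4\mathcal Q(v)
\]
in probability. The variables $\e^{\mathcal L}$ and $\e^{-\beta\xi(g)/2}$ are bounded in every $L^p$ as $n\to\infty$, and $\E\,\e^{\mathcal L}\to1$. So the Laplace transform of $\xi(g)$ converges to that of a Gaussian of variance $\frac2\beta\mathcal Q(v)$. Linearity in $g$ and (\ref{hess}) give (ii).

\section{Free energy of the colony}

We prove Lemma \ref{lemfree}(ii). Let $W^{(0)}$ be the multiple of $u$ (at a port) or of $u^2$ (at an outpost) whose equilibrium measure has the same support as that of $u^\nu$. Put $W^{(\lambda)}=(1-\lambda)W^{(0)}+\lambda u^\nu$ for $0\le\lambda\le1$. Relation (\ref{reg}) is affine, so all these models are regular. For $\lambda=0$, the convergence of $\Delta^2\ln Z_k(W^{(\lambda)},\Lambda)$ follows from the Laguerre and Gaussian forms of Selberg's integral \cite[Chapter 4]{Fo} and Stirling's formula. It is enough to show that this property is locally constant in $\lambda$.

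Fix $\lambda$, let $\sigma_\lambda$ be the equilibrium measure, and let $I_0$ be a compact interval that is a neighbourhood in $\Lambda$ of its support. For $\lambda'$ near $\lambda$, Lemma \ref{lemXi} and the implicit function theorem give $B\in\id+H_0(\Omega)$, with $B-\id=\mathcal O(|\lambda'-\lambda|)$, such that
\[
W^{(\lambda')}\circ B-W^{(\lambda)}-2\int\ln B[\cdot,u']\d\sigma_\lambda(u')
\]
is constant. Substituting $u\mapsto B(u)$, as in the derivation of (\ref{T}), we get
\[
\frac{Z_k(W^{(\lambda')},B(I_0))}{Z_k(W^{(\lambda)},I_0)}=\e^{a_2k^2+a_1k}\ \E\exp\Big(\hb\iint\ln B[u,u']\d\xi\d\xi+\xi\Big((1-\hb)\ln B'+\alpha\ln\frac Bu\Big)\Big),
\]
with $a_1,a_2$ independent of $k$. With the norm taken on a thinner neighbourhood, the exponent is $\mathcal O(|\lambda'-\lambda|(1+\|\xi\|^2))$. By Lemma \ref{lemfl} the expectation has a finite positive limit, provided $\lambda'$ is close enough to $\lambda$. By Lemma \ref{lemconf}, replacing $I_0$ and $B(I_0)$ by $\Lambda$ changes the left side by a factor $1+o(1)$. So the second differences converge for $\lambda'$ if and only if they converge for $\lambda$.

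\end{document}
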